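\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}

\title{Short Proofs on Concentration and Curvature in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yancey proved the conjecture of Bobkov, Houdr\'e, and Tetali that the extremal functions for the subgaussian inequality on an odd cycle are distance functions.
We give a direct proof.
After the values of the function are sorted, one tangent-plane inequality reduces the problem to maximizing a convex function on an interval.
The proof covers all cycles and all differentiable strictly convex central moments.

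We also give short proofs, independent of the first, of three other principal results of the same paper.
\begin{itemize}
\item The isoperimetric conjecture of Alon, Boppana, and Spencer fails, already for the triangle.
\item The entropy bound for midpoints in the hypercube holds, with the weights $1/3$ raised to $1/2$.
\item The bound on $t$-midpoints follows from the same entropy calculation, with no use of concentration of measure.
\end{itemize}
\end{abstract}

\section{Motivation}

Yancey's paper \cite{Y} studies extremal Lipschitz functions on graphs and the curvature of the hypercube.
We regard its first announced result, the solution of the odd cycle problem, as its main theorem, and we prove that theorem in Section \ref{cycles}.
The later sections treat the other three results named in the abstract.
No proof below relies on a lemma from \cite{Y}.
Our tools are convexity and the basic rules for Shannon entropy.

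\subsection{Background: concentration of measure}

Let $G$ be a finite connected graph with the uniform measure on its vertices.
A function $X:V(G)\to\mathbb{R}$ is \emph{Lipschitz} if it changes by at most $1$ along each edge.
Its log-moment function and subgaussian constant are
$$L_X(t)=\ln \E e^{t(X-\E X)},\qquad \sigma_X^2=\sup_{t\neq0}\,2L_X(t)/t^2.$$
A Lipschitz function is \emph{optimal} if it maximizes $\sigma_X^2$ among Lipschitz functions, and \emph{variance-optimal} if it maximizes the variance.
In \cite{Y} the word optimal is also applied to a maximizer of $L_X(t)$ for a fixed $t\ne0$.
We handle both meanings.

\begin{conjecture}[Bobkov, Houdr\'e, and Tetali \cite{BHT}]\label{conj cycle}
Every optimal function $X$ on the cycle $C_n$ satisfies $|X(v)-X(v_0)|=\dist(v_0,v)$ for some vertex $v_0$ and all vertices $v$.
\end{conjecture}

Even cycles were settled in \cite{BHT}.
The only earlier proof that we know for odd cycles is Yancey's.
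It starts from the fact, due to \cite{BHT}, that an extreme point of the set of Lipschitz functions has slope $\pm1$ along a spanning tree.
It then strengthens the notion of extreme point to allow for permutations, rearranges the function around the cycle, and examines where the edge outside the tree can lie.
We keep the observation from \cite{BHT,Y} that the objective is convex and symmetric.
We need no description of extreme points, no spanning tree, and no reduction to integer values.

\medskip\noindent\textbf{Theorem \ref{cycle theorem} and Corollary \ref{cycle corollary}} \textit{Conjecture \ref{conj cycle} holds.
Its conclusion also holds for the maximizers of $\E\varphi(X-\E X)$, for any differentiable strictly convex $\varphi$.}
\medskip

The second conjecture concerns the Cartesian power $G^n$.
Write $B_d(S)$ for the set of vertices within distance $d$ of $S$, and put $S_{r,X}=\{a\in V(G^n):\sum_i X(a_i)\le r\}$.
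Let $X$ be variance-optimal with mean $0$.
Alon, Boppana, and Spencer \cite{ABS} showed that, for $r$ at the median and $\sqrt n\ll d\ll n$, these sets solve the isoperimetric problem on a logarithmic scale.
We state their conjecture in the form used in \cite{Y}.

\begin{conjecture}[\cite{ABS}]\label{conj ABS}
If $X$ is variance-optimal, $n$ is large, and $d,r$ lie in suitable ranges, then $|S'|\ge|S_{r,X}|$ implies $|B_d(S')|\ge|B_d(S_{r,X})|$.
\end{conjecture}

The counterexample proposed in \cite{Y} is a caterpillar, analyzed with a structure theorem for variance-optimal functions.
Ours compares the two tails of one binomial distribution.

\medskip\noindent\textbf{Theorem \ref{triangle}} \textit{Conjecture \ref{conj ABS} fails for $G=K_3$ and $r=0$ whenever $3\mid n$ and $\sqrt n\le d<2n/3$.}

\subsection{Background: graph curvature}

Now let $G=K_{r_1}\square\cdots\square K_{r_d}$, which is the hypercube when every $r_i=2$.
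For probability measures $\mu_A,\mu_B$ on $V(G)$, let $W^2$ be the least value of $\E\dist(a,b)^2$ over couplings $(a,b)$ of $\mu_A$ and $\mu_B$.
A coupling that attains it is an \emph{optimal transportation}.
As in \cite{Y}, the \emph{midpoint} of a geodesic is its central vertex if the length is even, and its central edge, directed along the geodesic, if the length is odd.
Given a transportation, let $\mu_C$ be the law of the midpoint of a uniformly random geodesic from $a$ to $b$.
We write $H$ for entropy and $I$ for mutual information, with natural logarithms.

Ollivier and Villani \cite{OV} bounded the entropy of midpoints in the hypercube for independent $a$ and $b$, and asked for a bound along an optimal transportation.
Yancey showed that some optimal transportations lose entropy, but that a suitable one satisfies
\begin{equation}\label{third}
H(\mu_C)\ge \frac{H(\mu_A)+H(\mu_B)}3+\frac{2(W^2)^2}{5d^3}-\frac23 .
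\end{equation}
Since $W^2\le d^2$, the next statement improves each of the three terms.
Its weights $1/2$ are the ones that displacement convexity calls for, which \cite{Y} left open.

\medskip\noindent\textbf{Theorem \ref{curved}} \textit{Some optimal transportation satisfies}
$$H(\mu_C)\ge \frac{H(\mu_A)+H(\mu_B)}2+\frac{W^2}{2d}-\frac12 .$$

For $0\le\rho\le1$, let $\widehat m_\rho(S,T)$ be the set of vertices that occupy position $\lfloor\rho r\rfloor$ or $\lceil(1-\rho)r\rceil$ on a geodesic from a point of $S$ to a point of $T$, where $r$ is the length of that geodesic.
Suppose that $\dist(S,T)\ge\delta d$, that $|\rho-1/2|<\epsilon$, and that $C=\delta^2-16\epsilon\ln2>0$.
Using concentration on levels of the Boolean lattice, Yancey obtained
\begin{equation}\label{old rho}
|\widehat m_\rho(S,T)|>\sqrt{|S||T|}\,e^{Cd(1/2+o(1))}.
\end{equation}
Since $4\rho(1-\rho)\delta^2\ge\delta^2-2\epsilon\ge C$, this is contained in the following bound.

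\medskip\noindent\textbf{Corollary \ref{rho midpoints}} \textit{For every $\rho$, we have $|\widehat m_\rho(S,T)|\ge\sqrt{|S||T|}\,e^{2\rho(1-\rho)\delta^2d-O(\ln d)}$.}
\medskip

Several ingredients of Section \ref{curvature} have precedents.
Pairing a midpoint with the opposite midpoint comes from \cite{OV}.
Maximizing entropy to gain independence across a midpoint, and recovering the length of a geodesic from its midpoint, come from \cite{Y}.
Selecting a measure on paths by its entropy is L\'eonard's approach \cite{L}.
Building on it, Samson \cite{S} and Rapaport and Samson \cite{RS} derive curvature bounds, including ones for the hypercube, from the forward and backward directions in balls of radius two.
Their couplings minimize $\E\dist(a,b)$ and their interpolations spread binomially along each geodesic, so they do not concern $\mu_C$.
Finally, inequality (\ref{gain}) below is a variant of the key step in Chao and Yu's entropy proof of Lov\'asz's form of the Kruskal--Katona theorem \cite{CY}.

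\subsection{Common theme}

The proofs for the cycle and for the hypercube each look at only three consecutive terms of a sequence.
On the cycle, three consecutive sorted values span an interval of length at most $1$.
In the hypercube, the entropies of three consecutive vertices of a well-chosen random geodesic have a negative second difference.
Convexity turns each of these local facts into the global statement.

\section{Concentration Of Lipschitz Functions}

\subsection{Concentration of cycles}\label{cycles}

The tangent-plane step below is the usual device for comparing two sequences that cross once, familiar from the theory of majorization.

\begin{theorem}\label{cycle theorem}
Let $n\ge3$, and let $\varphi:\mathbb{R}\to\mathbb{R}$ be differentiable and strictly convex.
If $X$ maximizes $F(X)=\E\varphi(X-\E X)$ among Lipschitz functions on $C_n$, then $X=X(v_0)\pm\dist(v_0,\cdot)$ for some vertex $v_0$ and one choice of sign.
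\end{theorem}

\begin{proof}
View $F$ as a function on $\mathbb{R}^n$.
It is unchanged when the entries are permuted or a constant is added, and it is strictly convex on every line whose direction is not a constant vector.
Assume $\E X=0$, and let $x_1\le\dots\le x_n$ be the values of $X$.
The cycle stays connected when the vertex carrying $x_{i+1}$ is deleted, so some edge joins one of the $i$ lowest vertices to one of the $n-i-1$ highest.
Hence
\begin{equation}\label{gap}
x_{i+2}\le x_i+1\qquad(1\le i\le n-2).
\end{equation}

The partial derivatives $w_i=\frac1n\big(\varphi'(x_i)-\E\varphi'(X)\big)$ of $F$ at $x$ are nondecreasing in $i$ and sum to zero.
Choose $j$ with $w_j\le0\le w_{j+1}$, and define $y\in\mathbb{R}^n$ by
$$y_j=x_j,\qquad y_{j+1}=x_{j+1},\qquad y_{i+2}=y_i+1\quad(1\le i\le n-2).$$
By (\ref{gap}), $y_i\le x_i$ for $i\le j$ and $y_i\ge x_i$ for $i>j$.
Therefore
\begin{equation}\label{tangent}
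F(y)\ge F(x)+\sum_i w_i(y_i-x_i)\ge F(x).
\end{equation}
Equality requires $y-x$ to be constant, which means $y=x$.

The consecutive differences of $y$ alternate between $g=x_{j+1}-x_j\in[0,1]$ and $1-g$.
So for some $s\in[0,1]$, the vector $y$ is a translate of
$$z(s)=(0,\ s,\ 1,\ 1+s,\ 2,\ 2+s,\ \dots)\in\mathbb{R}^n.$$
Let $D$ be the distance from a fixed vertex.
Then $z(1)$ lists the values of $D$.
For odd $n$, $z(0)$ lists the values of $\frac{n-1}2-D$.
For even $n$, $z(-1)$ lists the values of $D-1$.
Strict convexity of $F(z(\cdot))$, on $[0,1]$ or $[-1,1]$ respectively, gives
\begin{equation}\label{interval}
F(y)\le\max\{F(D),F(-D)\},
\end{equation}
with equality only if $s$ is an endpoint of that interval.

Since $\pm D$ are Lipschitz and $X$ is a maximizer, (\ref{tangent}) and (\ref{interval}) are equalities.
Thus some function $Y=c\pm X$ has the same list of values as $D$.
Let $v_0$ be the vertex where $Y$ vanishes.
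The Lipschitz condition gives $Y\le\dist(v_0,\cdot)$, and the two sides have the same sum, so they are equal.
\end{proof}

\begin{corollary}\label{cycle corollary}
Conjecture \ref{conj cycle} holds, under either meaning of optimal.
\end{corollary}

\begin{proof}
Put $h_X(t)=2L_X(t)/t^2$ for $t\ne0$, and $h_X(0)=\var(X)$.
Theorem \ref{cycle theorem}, with $\varphi(u)=e^{tu}$ or $\varphi(u)=u^2$, applies to any $X$ that maximizes $h_X(t)$ at a fixed $t$.
The function $h_X$ is continuous and nonnegative, and it tends to $0$ as $|t|\to\infty$ because $X$ is bounded.
So $\sigma_X^2=h_X(t_0)$ for some $t_0$, and a maximizer $X$ of $\sigma_X^2$ also maximizes $h_X(t_0)$.
\end{proof}

\subsection{Tightness for isoperimetric inequalities}

Up to translation, the Lipschitz functions on a complete graph are the functions with values in $[0,1]$.
By convexity, the variance is largest at an indicator function.
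Hence $X=\frac13-\mathbf 1_{\{v\}}$ is variance-optimal on $K_3$ for any vertex $v$, and it has mean $0$.

\begin{theorem}\label{triangle}
For this $X$ and $n=3m$, there is a set $S'\subseteq V(K_3^n)$ such that $|S'|\ge|S_{0,X}|$ and $|B_d(S')|<|B_d(S_{0,X})|$ for every integer $d$ with $\sqrt n\le d<2m$.
\end{theorem}

\begin{proof}
Let $Z$ count the coordinates equal to $v$.
Then $S_{0,X}=\{Z\ge m\}$, and we take $S'=\{Z\le m\}$.
Their $d$-neighborhoods are $\{Z\ge m-d\}$ and $\{Z\le m+d\}$.
Let $N_i=\binom{3m}{i}2^{3m-i}$ be the number of vertices with $Z=i$, and put $\Delta_j=N_{m+j}-N_{m-j}$.
For every $d\ge0$,
\begin{equation}\label{tails}
|B_d(S_{0,X})|-|B_d(S')|=\sum_{j>d}\Delta_j .
\end{equation}
We have $\Delta_j>0$ for $m<j\le2m$ and $\Delta_j=0$ for $j>2m$.
For $1\le j\le m$,
$$\frac{N_{m-j}}{N_{m+j}}=\prod_{i=1}^j\frac{4(m+i)(m-i+1)}{(2m+i)(2m-i+1)}
=\prod_{i=1}^j\left(1+\frac{2m-3i(i-1)}{4m^2+2m-i(i-1)}\right).$$
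In the last fraction the denominator is positive, and it exceeds $K=4m^2+4m/3$ exactly when the numerator is positive.
Replacing it by $K$ therefore does not decrease the fraction.
Using $1+u\le e^u$, we get
$$N_{m-j}/N_{m+j}\le e^{j(2m+1-j^2)/K}.$$
So $\Delta_j>0$ for $\sqrt n<j\le2m$, and (\ref{tails}) is positive in the stated range.

The factors in the product are at least $1$ up to some index and less than $1$ afterwards.
Hence there is a $J\ge1$ with $\Delta_j\le0$ for $1\le j<J$ and $\Delta_j\ge0$ for $j\ge J$.
Since $\E Z=m$, we have $\sum_{j\ge1}j\Delta_j=0$, and so
$$J\sum_{j\ge1}\Delta_j=\sum_{j\ge1}(J-j)\Delta_j\le0 .$$
By (\ref{tails}) with $d=0$, this says $|S_{0,X}|\le|S'|$.
\end{proof}

The last inequality is a case of a classical theorem of Simmons \cite{Si}.
A binomial distribution with integer mean has that mean as its median \cite{KB}.
So the counterexample sits at the median, and it covers the whole range $\sqrt n\ll d\ll n$.

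\begin{remark}
Our $S'$ is a level set of $-X$, which is also variance-optimal.
When $d$ is linear in $n$, all variance-optimal functions can fail together.
On $K_4$, those of mean $0$ take the values $\pm\frac12$ twice each.
For even $n$, the set $S_{0,X}$ then has density $\frac12+o(1)$, and $B_{n/2}(S_{0,X})$ is the whole graph.
The set $\{Z\le n/3\}$ has density $1-o(1)$, and its $(n/2)$-neighborhood misses $(v,\dots,v)$.
\end{remark}

\section{Discrete Positive Curvature}\label{curvature}

Throughout this section, $G=K_{r_1}\square\cdots\square K_{r_d}$ and $\lambda=\ln(1+2/d)$.
Note that $2/(d+1)\le\lambda\le2/d$.

\subsection{Displacement convexity and the hypercube}

We first choose the transportation, and then examine two consecutive steps of its geodesics.

\begin{lemma}\label{geodesic}
There is a random geodesic $\Gamma=(X_0,\dots,X_R)$, whose endpoints form an optimal transportation from $\mu_A$ to $\mu_B$, with the following properties.
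\begin{enumerate}
\item[(a)] Given its endpoints, $\Gamma$ is uniform among the geodesics that join them.
\item[(b)] For $0<k<r$, given $R=r$ and $X_k$, the parts of $\Gamma$ before and after $X_k$ are independent.
\item[(c)] The midpoint $M$ of $\Gamma$ determines $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider all probability distributions on walks of length $R\le d$ under which the first vertex has law $\mu_A$ and the last has law $\mu_B$.
Those that minimize $\E R^2$ are exactly the random geodesics whose endpoints form an optimal transportation.
They form a compact set, and we choose one of maximum entropy.

Resampling the geodesic uniformly given its endpoints produces another minimizer.
So does replacing, on the event $R=r$, the part after $X_k$ by a conditionally independent copy given $X_k$, since this preserves the length and the law of each end.
These operations strictly increase the entropy unless (a) and (b), respectively, already hold.

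If two geodesics in the support have the same midpoint and lengths $r\ne r'$, then exchanging their second halves gives two walks of length $(r+r')/2$.
Doing this to a small mass of each preserves the law of each end and lowers $\E R^2$.
This proves (c).
\end{proof}

The same exchange shows that no edge is a midpoint in both directions, so forgetting directions would not change $H(M)$.

Two vertices at distance $2$ in $G$ have exactly two common neighbors, one for each order in which the two coordinates can be changed.

\begin{lemma}\label{square}
Let $(U,V,Z)$ be a random geodesic of length $2$, and let $V'$ be the other common neighbor of $U$ and $Z$.
Suppose that $(U,V',Z)$ has the same law as $(U,V,Z)$, and that $U$ and $Z$ are independent given $V$.
Then
$$2H(V)-H(U)-H(Z)\ge2\lambda .$$
\end{lemma}

\begin{proof}
Any three of $U,V,V',Z$ determine the fourth.
The symmetry between $V$ and $V'$ thus gives the first two identities below, and conditional independence gives the third:
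\begin{align*}
H(U,V,Z)&=2H(U,V)-H(U)-I(V;V'\mid U),\\
H(U,V,Z)&=2H(V,Z)-H(Z)-I(V;V'\mid Z),\\
H(U,V,Z)&=H(U,V)+H(V,Z)-H(V).
\end{align*}
Adding the first two and subtracting twice the third yields
\begin{equation}\label{identity}
2H(V)-H(U)-H(Z)=I(V;V'\mid U)+I(V;V'\mid Z).
\end{equation}

Let $i\ne j$ be the coordinates changed by the steps $U\to V$ and $V\to Z$.
Let $p(\cdot\mid U)$ be the law of $j$ given $U$; by symmetry it is also the law of $i$ given $U$.
Let $q(\cdot\mid V)$ be the law of $j$ given $V$; by independence it is also the law of $j$ given $(U,V)$.
Put $P=p(j\mid U)$ and $Q=q(j\mid V)$.
Conditioning on $(U,V)$ and using $j\ne i$, we find
$$\E[P/Q]\le\E\sum_{l\ne i}p(l\mid U)=1-\E\,p(i\mid U)=1-\E P .$$
Equivalently, $\E[(1+Q)P/Q]\le1$.
By Jensen's inequality, and because $(U,V')$ determines $j$,
\begin{equation}\label{gain}
\E\ln(1+Q)\le\E\ln(Q/P)=I(V;j\mid U)\le I(V;V'\mid U).
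\end{equation}
Reversing the geodesic gives $\E\ln(1+Q')\le I(V;V'\mid Z)$, where $Q'$ is the conditional probability, given $V$, of the observed value of $i$.

Given $V$, the coordinates $i$ and $j$ are independent and never equal, so their supports are disjoint.
These supports have sizes $\E[1/Q'\mid V]$ and $\E[1/Q\mid V]$, and hence $\E[1/Q]+\E[1/Q']\le d$.
The function $u\mapsto\ln(1+1/u)$ is convex and decreasing, so Jensen's inequality gives $\E\ln(1+Q)+\E\ln(1+Q')\ge2\lambda$.
Now apply (\ref{identity}).
\end{proof}

\begin{theorem}\label{curved}
For any $\mu_A,\mu_B$ there is an optimal transportation such that
$$H(\mu_C)-\frac{H(\mu_A)+H(\mu_B)}2\ \ge\ \frac{\lambda}{4}(W^2-1)\ \ge\ \frac{W^2}{2d}-\frac12 .$$
In particular, (\ref{third}) holds.
\end{theorem}

\begin{proof}
Take $\Gamma$ from Lemma \ref{geodesic}.
By (a), its midpoint $M$ has law $\mu_C$.
Write $H_r$ for entropy conditioned on the event $R=r$.
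On this event, (a) and (b) show that Lemma \ref{square} applies to each triple $(X_{k-1},X_k,X_{k+1})$.
Hence $H_r(X_k)-\lambda k(r-k)$ is concave in $k$, and so for $0\le k\le r$,
\begin{equation}\label{concave}
\frac{H_r(X_k)+H_r(X_{r-k})}2\ge\frac{H_r(X_0)+H_r(X_r)}2+\lambda k(r-k).
\end{equation}
Take $k=\lfloor r/2\rfloor$.
Then $M$ determines both $X_k$ and $X_{r-k}$, and $k(r-k)\ge(r^2-1)/4$.
Averaging over $r$ gives
$$H(M\mid R)\ge\frac{H(X_0\mid R)+H(X_R\mid R)}2+\frac\lambda4(W^2-1).$$
Add $H(R)$ to both sides.
The left side becomes $H(M)$ by (c).
On the right, $H(X_0\mid R)+H(R)\ge H(\mu_A)$, and likewise for $\mu_B$.
This proves the first inequality.
The second is linear in $W^2\in[0,d^2]$, and it holds at both ends because $2/(d+1)\le\lambda\le2$.
\end{proof}

\subsection{The $\ell_0$ metric and $t$-midpoints}

A different choice of $k$ in (\ref{concave}) counts the weighted midpoints of two sets.

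\begin{corollary}\label{rho midpoints}
Let $S,T\subseteq V(G)$ be nonempty with $\dist(S,T)\ge\delta d\ge0$, and let $0\le\rho\le1$.
Then
$$\ln|\widehat m_\rho(S,T)|>\tfrac12\ln(|S||T|)+2\rho(1-\rho)\delta^2d-\ln(d+1)-3 .$$
In particular, (\ref{old rho}) holds.
\end{corollary}

\begin{proof}
Let $\mu_A$ and $\mu_B$ be uniform on $S$ and $T$, and take $k=\lfloor\rho r\rfloor$ in (\ref{concave}).
Both $X_k$ and $X_{r-k}$ lie in $\widehat m_\rho(S,T)$, so the left side is at most $\ln|\widehat m_\rho(S,T)|$.
Since $\delta d\le r\le d$,
$$\lambda k(r-k)\ge\lambda\rho(1-\rho)r^2-\lambda r>2\rho(1-\rho)\delta^2d-3 .$$
Now average over $r$.
As $R$ takes at most $d+1$ values, $H(X_0\mid R)\ge\ln|S|-\ln(d+1)$ and $H(X_R\mid R)\ge\ln|T|-\ln(d+1)$.
\end{proof}

\end{document}
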